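\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\wy}{\langle y\rangle}
\newcommand{\Ih}{I_{\mathrm{hom}}}
\begin{document}
\centerline{\sc \Large Efficient Inference for Multiscale Diffusions}
\vspace{1pc}
\centerline{\sc \Large from the Slow Process Alone}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc}We determine how much information the slow component of a small-noise multiscale diffusion carries about a drift parameter when the fast component is hidden. The answer depends on the noise intensity $\epsilon$, the fast time-scale $\delta$, and the sampling step $\Delta\geq0$. Under structural hypotheses in the boundary cases, we prove local asymptotic normality at rate $\sqrt{\epsilon+\delta}$ for all limits of $\delta/\epsilon$ and $\Delta/\delta$ except one, at which this rate can fail. The exact maximum likelihood estimator is asymptotically normal and efficient, and its scaled moments converge. When $\Delta\gg\delta$, the Fisher information is that of the Gaussian model obtained by averaging. Otherwise it can be strictly larger, even if $\delta/\epsilon\to0$, and parameters absent from the averaged equation can be estimated at the same rate. The system is fully coupled, its noises may be correlated, and its state space is Euclidean.

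\section{Introduction}\label{S:intro}
Slow-fast stochastic differential equations describe quantities that are driven by something much more rapid: a climate variable by the weather, for instance, or a reaction coordinate by molecular vibration. As a rule, only the slow quantity is recorded. The usual practice is to average out the fast variable and fit the reduced model to the record. This raises a basic question. What is the best accuracy with which a parameter can be estimated from the slow record, and does the reduced model attain it?

We answer this question for the system
\begin{align}
dX_t&=\Big(c_\theta+\sqrt{\epsilon/\delta}\,b_\theta\Big)(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t,\label{model}\\
dY_t&=\frac1\delta f_\theta(X_t,Y_t)dt+\frac1{\sqrt\delta}\tau_1(X_t,Y_t)dW_t+\frac1{\sqrt\delta}\tau_2(X_t,Y_t)dB_t,\nonumber\\
X_0&=x_0\in\mathbb R^{\hat d},\qquad Y_0=y_0\in\mathbb R^{d-\hat d},\nonumber
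\end{align}
where $W$ and $B$ are independent Wiener processes and $\theta\in\Theta\subset\mathbb R^D$ is unknown. We observe $X$ at the multiples of $\Delta$ in a fixed interval $[0,T]$; the value $\Delta=0$ means that the whole path of $X$ is observed. The process $Y$ is never observed. The parameters $\epsilon$, $\delta$ and $\Delta$ all tend to zero. The case $b\equiv0$ is the averaging problem, and a centered $b$ gives the homogenization problem.

Gailus and Spiliopoulos \cite{GS17} proved asymptotic normality of the maximum likelihood estimator (MLE) for (\ref{model}), with $b\equiv0$ and $f$ known, when both $X$ and $Y$ are observed continuously. A periodic case had been treated in \cite{SC13}. The work closest to ours is \cite{GS18}, which constructs minimum contrast estimators from samples of $X$ alone; see \cite{BGS} for fractional noise. These estimators come from a Gaussian approximation of $X$, and their efficiency is measured against the information of that approximation, denoted $\Ih$ below. For noise of order one, \cite{PS07,PPS09} study the likelihood of the limiting equation, and \cite{PaS14,PaS17} study a likelihood built from a reduced filter. To our knowledge, neither the asymptotic behavior of the true likelihood of the slow data in (\ref{model}) nor a sharp lower bound for this experiment was previously known.

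On the fast time-scale the problem resembles inference for a hidden Markov model, a subject with a well-developed theory \cite{BRR98,DMR04,Chi09}. For hidden diffusions, recent results include consistency on a torus \cite{EN24} and local asymptotic normality (LAN) for a linear system \cite{GG26}. These works concern a fixed model observed for a long time. Here the model changes with $(\epsilon,\delta,\Delta)$, the observation feeds back into the hidden dynamics, and there is no stationarity. Moreover, the signal or the observation noise may vanish in the limit.

Our results are as follows.
\begin{enumerate}
\item The slow data are LAN at rate $\sqrt{\epsilon+\delta}$ (Theorem \ref{T:lan}). The Fisher information $I$ is a continuous function of the limits of $\delta/\epsilon$ and $\Delta/\delta$, each of which may be zero, positive, or infinite. Only the corner $\delta/\epsilon\to\infty$, $\Delta/\delta\to0$ is excluded, and an example shows that it must be.
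\item The exact MLE attains the local asymptotic minimax bound, and all its scaled moments converge (Theorem \ref{T:mle}). Unless $\delta/\epsilon\to0$, the parameter may enter the fast drift, a problem raised for complete observations in \cite{GS17}. If in addition $\Delta/\delta$ stays bounded, the averaged equation need not identify the parameter.
\item One always has $I\geq\Ih$, with equality if $\Delta/\delta\to\infty$ (Theorem \ref{T:hom}). For finer data the ratio $I/\Ih$ can be arbitrarily large. With correlated noises it can exceed one however quickly $\delta/\epsilon$ tends to zero. Thus complete separation of scales does not make the averaged model statistically sufficient.
\end{enumerate}

The proof uses no filtering equation and no estimate of filter stability. We reveal $Y$ at the ends of blocks of length of order $L\delta$, which makes the experiment Markovian. We then show that, for large $L$, its central sequence is close to a function of the slow data. The passage to a less informative experiment is in the spirit of Le Cam and Yang \cite{LY88}. The device of revealing a hidden process at the ends of long blocks was used for integrated diffusions by Gloter and Gobet \cite{GG08}; see also \cite{FO20}. In our setting the revealed values are removed by a subadditivity and resampling argument, or, for coarse sampling, by a conditional central limit theorem. The feedback is handled with Poisson equations, as in \cite{PV03,GS17}.

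Section \ref{S:mle} defines the estimator and Section \ref{S:prelim} states the assumptions. Sections \ref{S:lan}, \ref{S:eff} and \ref{S:hom} contain the three theorems. Section \ref{S:ex} computes the information in two examples, and Section \ref{S:ext} discusses the scope of the results. The lemmata are proved in Section \ref{S:app}, the appendix.

\section{The Maximum Likelihood Estimator}\label{S:mle}
The set $\Theta$ is open, bounded and convex. We consider a sequence $(\epsilon,\delta,\Delta)\to0$ indexed by $n$, with $\epsilon,\delta>0$ and $\Delta\geq0$, and we usually suppress the index. Let $\{\F_t\}$ be the filtration of $(X,Y)$, let $\G_n$ be the $\sigma$-field generated by the data, and let $P^n_\theta$ be the law of the data.

Under the conditions below, the law of $(X,Y)$ on $[0,T]$ is equivalent to the law of the system obtained by deleting both drifts from (\ref{model}). The likelihood $\pp^n_\theta$ of the data is the conditional expectation, under the latter law, of the Girsanov density given $\G_n$. By Lemma \ref{L:holder} and Kolmogorov's criterion it has a version that is continuous on $\bar\Theta$. The MLE is any measurable choice of
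\[
\hat\theta_n\in\arg\max_{\theta\in\bar\Theta}\pp^n_\theta .
\]
The following quantities will be used throughout:
\[
\nu=\epsilon+\delta,\qquad \alpha_n=\sqrt{\delta/\nu},\qquad\beta_n=\sqrt{\epsilon/\nu},\qquad\eta=\sqrt{\delta\nu},\qquad\lambda_n=\Delta/\delta .
\]

\section{Preliminaries and Assumptions}\label{S:prelim}
Write $\wy=1+|y|$. The constants $C,q,\kappa>0$ may change from line to line. The symbol $O_*(a)$ denotes a random variable whose $L^p$ norm is at most $C_pa$ for every $p<\infty$.

\begin{condition}\label{C:coef} (Coefficients) The coefficients are $C^\infty$ in $(\theta,x,y)$ for $\theta$ in a neighborhood of $\bar\Theta$, and the following hold uniformly in $\theta$ and $x$.
\begin{enumerate}
\item The functions $b$, $c$, and each of their partial derivatives are bounded by a polynomial in $|y|$.
\item The functions $\sigma,\tau_1,\tau_2$ and each of their partial derivatives are bounded. The matrices $\sigma\sigma^T$ and $\tau_2\tau_2^T$ are uniformly nondegenerate.
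\item The function $f$ and its $\theta$-derivatives are $O(\wy)$. Each partial derivative of $f$ involving $x$ or $y$ is bounded.
\item $f_\theta(x,y)\cdot y\leq C-\kappa|y|^2$.
\item $\int b_\theta(x,y)\mu_{x,\theta}(dy)=0$, where $\mu_{x,\theta}$ is the invariant probability measure of
\[
\mathcal L_{x,\theta}=f_\theta(x,\cdot)\cdot\nabla_y+\tfrac12(\tau_1\tau_1^T+\tau_2\tau_2^T)(x,\cdot):\nabla_y^2 .
\]
\end{enumerate}
\end{condition}

\begin{condition}\label{C:regime} (Regime) We have $\alpha_n\to\alpha\in[0,1]$ and $\lambda_n\to\lambda\in[0,\infty]$, with $(\alpha,\lambda)\neq(1,0)$. In the boundary cases we assume the following.
\begin{enumerate}
\item If $\alpha=0$, then $b$ and $f$ do not depend on $\theta$.
\item If $\lambda=0$, then $\sigma\sigma^T$ does not depend on $y$.
\item If $\alpha=1$, then $b$ and $c$ satisfy the bounds imposed on $f$ in Condition \ref{C:coef}.3, and for some $J$,
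\[
\sum_{1\leq|a|\leq J}|v\cdot\partial_y^ac_\theta(x,y)|^2\geq\kappa|v|^2\qquad\text{for all }v,\theta,x,y.
\]
\end{enumerate}
\end{condition}

Both conditions are in force from now on, and $\beta=\sqrt{1-\alpha^2}$. Factoring the diffusion matrix of $(X,Y)$ in block triangular form, we may assume that $\sigma=(\sigma\sigma^T)^{1/2}$ and that $\tau_2$ is square and invertible. This changes neither the law of $(X,Y)$ nor the conditions.

Put $h=\alpha c_\theta+\beta b_\theta$ and consider the \emph{block system}
\begin{align}
d\xi_s&=h(x+\eta\xi_s,Y_s)ds+\beta\sigma(x+\eta\xi_s,Y_s)dW_s,&\xi_0&=0,\label{block}\\
dY_s&=f_\theta(x+\eta\xi_s,Y_s)ds+\tau_1(x+\eta\xi_s,Y_s)dW_s+\tau_2(x+\eta\xi_s,Y_s)dB_s,&Y_0&=y.\nonumber
\end{align}
Given $(X_t,Y_t)=(x,y)$, the process $((X_{t+\delta s}-x)/\eta,Y_{t+\delta s})_{s\geq0}$ solves (\ref{block}) with $(\alpha_n,\beta_n)$ in place of $(\alpha,\beta)$. Setting $\eta=0$ in (\ref{block}) gives the \emph{frozen system}.

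A bar over a function of $(x,y)$ denotes its average in $y$ under $\mu_{x,\theta}$. Let $\bar X^\theta$ solve $d\bar X^\theta_t=\bar c_\theta(\bar X^\theta_t)dt$ with $\bar X^\theta_0=x_0$. Let $\Psi$ be the centered solution of $\mathcal L_{x,\theta}\Psi=-(h-\alpha\bar c_\theta)$, which is smooth by Lemma \ref{L:erg}, and set
\[
\Gamma=\big(\beta\sigma+\nabla_y\Psi\,\tau_1,\ \nabla_y\Psi\,\tau_2\big),\qquad Q(x,\theta)=\int\Gamma\Gamma^Td\mu_{x,\theta}.
\]
The effective diffusion matrix $Q$ is positive definite. Indeed, $v^TQv=0$ forces $v\cdot\Psi$ to be constant in $y$, and then $\beta\sigma^Tv=0$. If $\beta>0$ this gives $v=0$. If $\beta=0$, then $v\cdot c_\theta$ is constant in $y$, and $v=0$ by Condition \ref{C:regime}.3.

We shall need the following form of the averaging principle (compare Theorem 1 of \cite{GS17}). Here $\Gamma_n$ is $\Gamma$ with $(\alpha_n,\beta_n)$ in place of $(\alpha,\beta)$, and $M_t=\int_0^t\Gamma_n(X_s,Y_s)d(W,B)_s$.

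\begin{lemma}\label{L:avg}
Uniformly in $\theta\in\bar\Theta$,
\[
\sup_{t\leq T}\Big|X_t-x_0-\int_0^t\bar c_\theta(X_s)ds-\sqrt\nu M_t\Big|=O_*(\nu^{3/4}),\qquad\sup_{t\leq T}|X_t-\bar X^\theta_t|=O_*(\sqrt\nu).
\]
If the true parameter is $\theta_n\to\theta$, then $\langle M\rangle_t\to\int_0^tQ(\bar X^\theta_s,\theta)ds$ in probability.
\end{lemma}

The proof is given in Section \ref{SS:aux}.

\section{Local Asymptotic Normality}\label{S:lan}
Fix an integer $L\geq1$. We cut time into blocks with endpoints $t_k=k\delta\ell_n$, $0\leq k\leq N=\lceil T/(\delta\ell_n)\rceil$, and write $(X_k,Y_k)=(X_{t_k},Y_{t_k})$. To each block we attach an observation $O$ of the system (\ref{block}), as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Regime & $\ell_n$ & $\ell=\lim\ell_n$ & $O$, for a block of length $\ell$\\
\hline\hline
$\lambda=0$ & $\lambda_n\lfloor L/\lambda_n\rfloor$ (or $L$ if $\Delta=0$) & $L$ & $((\xi_s)_{s\leq\ell},Y_\ell)$\\
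\hline
$0<\lambda<\infty$ & $L\lambda_n$ & $L\lambda$ & $((\xi_{j\ell/L})_{j\leq L},Y_\ell)$\\
\hline
$\lambda=\infty$ & $\lambda_n/\lfloor\lambda_n/L\rfloor$ & $L$ & $(\xi_\ell,Y_\ell)$\\
\hline
\end{tabular}
\end{center}
If $\lambda=0$ we encode the path of $\xi$ by $\int(\beta\sigma)^{-1}d\xi$, rescaled to $[0,1]$ by Brownian scaling. This encoding is invertible and does not involve $\theta$. In each regime the block observations $O_0,\dots,O_{N-1}$ determine the data. We call the experiment in which they are observed the \emph{enlarged experiment}.

In the next lemma $\pi=(x,y,\theta,\alpha,\beta,\eta,\ell)$ is treated as a variable. The point $(\alpha,\beta)$ ranges over a small closed arc of the quarter circle around its limiting value, $\eta\in[0,1]$, and $\ell$ ranges over a compact subset of $(0,\infty)$.

\begin{lemma}\label{L:reg}
The observation $O$ has a density $\pp_\pi$ with respect to a fixed measure, and there are functions $S_\pi$ with the following properties.
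\begin{enumerate}
\item The map $\theta\mapsto\pp_\pi$ is $C^1$ into $L^1$, and $\nabla_\theta\pp_\pi=\alpha S_\pi\pp_\pi$. The \emph{score} $S=S_\pi(O)$ is centered, and $E|S|^p\leq C\wy^q$ for each $p$.
\item As a random variable on Wiener space, $S$ is continuous in $\pi$ in every $L^p$. The function $S_\pi\sqrt{\pp_\pi}$ is continuous in $\pi$ in $L^2$.
\end{enumerate}
For the frozen system at the limiting value of $(\alpha,\beta)$, the following also hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item For $L=1$, the laws of $O$ for different $y$ are mutually equivalent.
\item If $\lambda=\infty$, then for all integers $j\geq1$ the total variation distance between the laws of $(\xi_j+z,Y_j)$ and $(\xi_j,Y_j)$ is at most $C\wy^q|z|/\sqrt j$.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{SS:reg}. At $\alpha=0$ the score is determined by continuity.

Let $\EE_x$ denote expectation for the frozen system with $Y_0\sim\mu_{x,\theta}$ and the limiting values of $\alpha,\beta,\ell$. For $\lambda<\infty$, let $\omega$ be the \emph{slow record} of the block, that is, $O$ with $Y_\ell$ omitted. Then $\alpha\EE_x[S|\omega]$ is the ordinary score of $\omega$ when the law of $Y_0$ is held fixed.

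\begin{definition}\label{D:info}
Set $\I_{\mathrm{hom}}(x,\theta)=(\nabla_\theta\bar c_\theta)^TQ^{-1}\nabla_\theta\bar c_\theta$ and
\[
\I(x,\theta)=\lim_{L\to\infty}\frac1\ell\,\EE_x\Big[\EE_x[S|\omega]\,\EE_x[S|\omega]^T\Big]\quad\text{if }\lambda<\infty,\qquad\I=\I_{\mathrm{hom}}\quad\text{if }\lambda=\infty.
\]
The Fisher information of the slow data and the information of the averaged model are
\[
I(\theta)=I(\theta;\alpha,\lambda)=\int_0^T\I(\bar X^\theta_t,\theta)dt,\qquad\Ih(\theta)=\int_0^T\I_{\mathrm{hom}}(\bar X^\theta_t,\theta)dt .
\]
\end{definition}

The next lemma shows that this limit exists, and that the values of $Y$ at the ends of a long block carry a negligible share of its information. Put $J_\ell(x)=\EE_x[SS^T]$ and $w=(\nabla_\theta\bar c_\theta)^TQ^{-1}$. In the frozen system, It\^o's formula gives
\begin{equation}
m:=\int_0^\ell\Gamma\,d(W,B)=\xi_\ell-\alpha\ell\bar c_\theta(x)+\Psi(x,Y_\ell)-\Psi(x,Y_0),\qquad\EE_x[mm^T]=\ell Q.\label{mdef}
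\end{equation}

\begin{lemma}\label{L:frozen}
We have $\EE_x[Sm^T]=\ell(\nabla_\theta\bar c_\theta)^T$, and $\EE_x|S|^4\leq C\ell^2$ uniformly in $x$ and $L$. As $L\to\infty$, $J_\ell/\ell\to\I$ and
\[
\frac1\ell\EE_x\big|S-\EE_x[S|\omega]\big|^2\to0\quad\text{if }\lambda<\infty,\qquad\frac1\ell\EE_x|S-wm|^2\to0\quad\text{if }\lambda=\infty.
\]
\end{lemma}

The proof is given in Section \ref{SS:frozen}.

Now let $\theta_n\to\theta\in\Theta$ be the true parameter. Let $S_k$ be the score of the $k$th block at $\theta_n$, and put
\[
A^L_n=\sqrt\delta\sum_{k<N}S_k,\qquad I^L=\frac1\ell\int_0^TJ_\ell(\bar X^\theta_t)dt .
\]
Let $Z^L_n(u)$ be the likelihood ratio of $\theta_n+\sqrt\nu u$ to $\theta_n$ in the enlarged experiment.

\begin{lemma}\label{L:enlarged}
For fixed $L$, $A^L_n\Rightarrow\mathcal N(0,I^L)$, and for every bounded sequence $u_n$,
\[
\log Z^L_n(u_n)=u_n\cdot A_n^L-\tfrac12u_n^TI^Lu_n+o_P(1).
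\]
\end{lemma}

\begin{lemma}\label{L:approx}
There are $\G_n$-measurable vectors $V^L_n$ such that $\lim_{L\to\infty}\limsup_{n\to\infty}E\big[|A^L_n-V^L_n|\wedge1\big]=0$.
\end{lemma}

Both proofs are given in Section \ref{SS:lan}.

\begin{theorem}\label{T:lan}
Assume Conditions \ref{C:coef} and \ref{C:regime}, and let $\theta_n\to\theta\in\Theta$. There are $\G_n$-measurable vectors $V_n$ such that, under $P^n_{\theta_n}$, $V_n\Rightarrow\mathcal N(0,I(\theta))$ and
\[
\log\frac{dP^n_{\theta_n+\sqrt{\epsilon+\delta}\,u_n}}{dP^n_{\theta_n}}=u_n\cdot V_n-\frac12u_n^TI(\theta)u_n+o_P(1)
\]
for every bounded sequence $u_n$. The matrix $I(\theta;\alpha,\lambda)$ is jointly continuous in $\theta$ and in the regimes $(\alpha,\lambda)$ for which the coefficients satisfy Condition \ref{C:regime}.
\end{theorem}

\noindent\textit{Proof.} By Lemma \ref{L:frozen} and dominated convergence, $I^L\to I(\theta)$. Since Lemma \ref{L:enlarged} holds for every bounded sequence, its remainder tends to zero in probability uniformly over bounded sets of $u$. We may therefore let $L=L_n\to\infty$ so slowly that $V_n=V_n^{L_n}\Rightarrow\mathcal N(0,I(\theta))$ and
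\[
Z_n^{L_n}(u_n)-\zeta_n\to0\ \text{ in probability},\qquad\zeta_n=\exp\big(u_n\cdot V_n-\tfrac12u_n^TI(\theta)u_n\big).
\]
The variables $Z_n^{L_n}(u_n)$ have mean one, and so do all their limit laws. Hence they are uniformly integrable, and
\[
\lim_{a\to\infty}\limsup_{n\to\infty}E\big|Z_n^{L_n}(u_n)-\zeta_n\wedge a\big|=0 .
\]
The likelihood ratio of the data is $E[Z_n^{L_n}(u_n)|\G_n]$, and $\zeta_n$ is $\G_n$-measurable. By Jensen's inequality the last display remains true for this likelihood ratio. As $\log\zeta_n$ is tight, the expansion follows.

In particular, the Hellinger affinity of $P^n_{\theta_n}$ and $P^n_{\theta_n+\sqrt\nu u}$ tends to $\exp(-u^TI(\theta)u/8)$. Let $(\theta_j,\alpha^j,\lambda^j)\to(\theta,\alpha,\lambda)$. For each $j$, take a member of a sequence in the regime $(\alpha^j,\lambda^j)$, so far out that its affinity at $\theta_j$ is within $1/j$ of the corresponding limit. This can be done so that the chosen members form a sequence in the regime $(\alpha,\lambda)$. Applying the first assertion to that sequence gives $u^TI(\theta_j;\alpha^j,\lambda^j)u\to u^TI(\theta;\alpha,\lambda)u$.
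\qed

\section{Asymptotic Normality and Efficiency of the MLE}\label{S:eff}
Theorem \ref{T:lan} needs no identifiability assumption. For the MLE we need one. Alternative (a) below says that the averaged trajectory identifies $\theta$. Alternative (b) allows $\theta$ to be identified by the fine structure of the data instead.

\begin{condition}\label{C:id} (Identifiability) One of the following holds.
\begin{enumerate}
\item[(a)] $\sup_{t\leq T}|\bar X^\theta_t-\bar X^{\theta'}_t|\geq\kappa|\theta-\theta'|$ for all $\theta,\theta'\in\bar\Theta$.
\item[(b)] $\alpha>0$, $\lambda<\infty$, and $I(\theta)$ is nonsingular on $\Theta$. For all distinct $\theta\in\Theta$ and $\theta'\in\bar\Theta$ there are $t\leq T$ and $L$ such that, at $x=\bar X^{\theta'}_t$, the stationary frozen systems with parameters $\theta$ and $\theta'$ give different laws to $\omega$.
\end{enumerate}
\end{condition}

Under (a), $\Ih(\theta)$ is nonsingular, because $\Ih(\theta)v=0$ would give $\nabla_\theta\bar c_\theta(\bar X^\theta_t)v\equiv0$ and hence $\nabla_\theta\bar X^\theta_tv\equiv0$. By Theorem \ref{T:hom}.1 below, $I(\theta)$ is then nonsingular too.

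In the next two lemmata, integrals are taken with respect to the dominating measure of Section \ref{S:mle}, and $n$ is sufficiently large.

\begin{lemma}\label{L:holder}
For every $p\geq2$ and all $\theta,\theta'\in\bar\Theta$,
\[
\int\big|(\pp^n_\theta)^{1/p}-(\pp^n_{\theta'})^{1/p}\big|^p\leq C\big(|\theta-\theta'|/\sqrt\nu\big)^p.
\]
\end{lemma}

\begin{lemma}\label{L:tail}
Assume Condition \ref{C:id}. For every compact $\tilde\Theta\subset\Theta$ and every $p>0$,
\[
\int\sqrt{\pp^n_\theta\pp^n_{\theta'}}\leq C\big(\sqrt\nu/|\theta-\theta'|\big)^p\qquad\text{for all }\theta\in\tilde\Theta,\ \theta'\in\bar\Theta.
\]
\end{lemma}

The proofs are given in Section \ref{SS:mle}.

\begin{theorem}\label{T:mle}
Assume Conditions \ref{C:coef}, \ref{C:regime} and \ref{C:id}, and let $\mathcal Z$ be a standard normal vector in $\mathbb R^D$. Uniformly for $\theta$ in compact subsets of $\Theta$,
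\[
\Big(\frac{I(\theta)}{\epsilon+\delta}\Big)^{1/2}(\hat\theta_n-\theta)\Rightarrow\mathcal Z
\]
under $P^n_\theta$, and all moments converge. For every $\theta\in\Theta$, every $p>0$, and every sequence of $\G_n$-measurable estimators $\theta^*_n$,
\[
\lim_{r\to0}\liminf_{n\to\infty}\sup_{|\theta'-\theta|<r}E_{\theta'}\Big|\Big(\frac{I(\theta)}{\epsilon+\delta}\Big)^{1/2}(\theta^*_n-\theta')\Big|^p\geq E|\mathcal Z|^p,
\]
and the MLE attains equality.
\end{theorem}

\noindent\textit{Proof.} Let $\phi(\theta)=\sqrt\nu I(\theta)^{-1/2}$, and let $Z_n(u)$ be the likelihood ratio of $\theta+\phi(\theta)u$ to $\theta$. Theorem III.1.1 of \cite{IH81} gives the first assertion provided that the following hold uniformly on compact subsets of $\Theta$:
\begin{enumerate}
\item the family is LAN with normalizing matrix $\phi$;
\item $\phi(\theta)^{-1}\phi(\theta')$ converges to a continuous limit;
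\item $E|Z_n(u)^{1/p}-Z_n(v)^{1/p}|^p\leq C|u-v|^p$ for some $p>D$;
\item $EZ_n(u)^{1/2}\leq C_p|u|^{-p}$ for every $p$.
\end{enumerate}
The first two properties follow from Theorem \ref{T:lan}, the third from Lemma \ref{L:holder}, and the fourth from Lemma \ref{L:tail}. The lower bound is H\'ajek's inequality for LAN families \cite[Theorem II.12.1]{IH81}. The MLE attains it because its moments converge locally uniformly and $I$ is continuous.
\qed

\section{The Averaged Model and a Simplified Estimator}\label{S:hom}
We now compare $I$ with $\Ih$, and describe an explicit estimator that attains the latter. It is a one-step relative of the minimum contrast estimator of \cite{GS18}.

Let $\mathcal E^\theta$ be the linear interpolation of the residuals $X_{j\Delta}-\bar X^\theta_{j\Delta}$, held constant after the last sampling time. If $\Delta=0$, let $\mathcal E^\theta=X-\bar X^\theta$. For a continuous path $e$ define
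\[
\Lambda_\theta(e)=\int_0^Tw(\bar X^\theta_t,\theta)\big(de_t-\nabla_x\bar c_\theta(\bar X^\theta_t)e_t\,dt\big),
\]
where the integral against $de$ is defined by parts. This linear functional is continuous in the uniform norm. Put
\[
\tilde\theta_n\in\arg\min_{\theta\in\bar\Theta}\sup_t|\mathcal E^\theta_t|,\qquad\check\theta_n=\tilde\theta_n+\Ih(\tilde\theta_n)^{-1}\Lambda_{\tilde\theta_n}(\mathcal E^{\tilde\theta_n}).
\]
We record two facts. First, $t\mapsto\bar X^\theta_t-\bar X^{\theta'}_t$ has Lipschitz constant $C|\theta-\theta'|$. So Condition \ref{C:id}(a) gives $\sup|\mathcal E^\theta-\mathcal E^{\theta'}|\geq(\kappa-C\Delta)|\theta-\theta'|$, and by Lemma \ref{L:avg},
\begin{equation}
\tilde\theta_n-\theta=O_*(\sqrt\nu)\quad\text{under }P^n_\theta,\text{ uniformly in }\theta\in\bar\Theta.\label{prelim}
\end{equation}
Second, let the true parameter be $\theta_n\to\theta$ and put $e=(X-\bar X^{\theta_n})/\sqrt\nu$. By Lemma \ref{L:avg} and Taylor's formula, $e_t=\int_0^t\nabla_x\bar c_\theta(\bar X^\theta_s)e_sds+M_t+o_P(1)$ uniformly in $t$. The martingales $M$ are tight in $C[0,T]$ by Kolmogorov's criterion, hence so is $e$, and interpolation changes it by $o_P(1)$. Therefore, without any identifiability assumption,
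\begin{equation}
\nu^{-1/2}\Lambda_\theta(\mathcal E^{\theta_n})=\int_0^Tw(\bar X^\theta_t,\theta)dM_t+o_P(1)\Rightarrow\mathcal N(0,\Ih(\theta)).\label{linear}
\end{equation}

\begin{theorem}\label{T:hom}
Assume Conditions \ref{C:coef} and \ref{C:regime}, and let $\theta\in\Theta$.
\begin{enumerate}
\item $I(\theta)\geq\Ih(\theta)$, with equality if $\lambda=\infty$.
\item Suppose that $\alpha=0$, $b\equiv0$ and $\sigma=\sigma(x)$. If $\lambda=0$, then
\begin{equation}
\I(x,\theta)=\EE_x\big[\Pi^T(\sigma\sigma^T)^{-1}\Pi\big],\qquad\Pi=\EE_x\big[\nabla_\theta c_\theta(x,Y_0)\,\big|\,W_s-W_0,\ s\leq0\big],\label{filter}
\end{equation}
where the stationary frozen system is extended to negative times. In this case $\I=\I_{\mathrm{hom}}$ if and only if $\Pi$ is deterministic. If $\tau_1\equiv0$, then $I=\Ih$ for every $\lambda$.
\item Under Condition \ref{C:id}(a), $(\check\theta_n-\theta)/\sqrt{\epsilon+\delta}\Rightarrow\mathcal N(0,\Ih(\theta)^{-1})$ under $P^n_\theta$. In particular, $\check\theta_n$ has the same limit law as the MLE whenever $\Delta/\delta\to\infty$.
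\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} By Lemma \ref{L:frozen} and (\ref{mdef}), $0\leq\EE_x[(S-wm)(S-wm)^T]=J_\ell-\ell\I_{\mathrm{hom}}$. This gives part 1.

In part 2 the frozen slow process is $\xi=\sigma W$. By (\ref{weight}) below, $S$ is the conditional expectation given $(Y_0,O)$ of
\[
\int_0^\ell(\sigma^{-1}\nabla_\theta c_\theta)^TdW-\int_0^\ell(\tau_2^{-1}\tau_1\sigma^{-1}\nabla_\theta c_\theta)^TdB .
\]
Conditioning on $W$ removes the second integral, and replaces $\nabla_\theta c_\theta(x,Y_s)$ in the first by its conditional mean given $(W_r)_{r\leq s}$. Stationarity and martingale convergence give (\ref{filter}). Here $Q=\sigma\sigma^T$ and $\EE_x\Pi=\nabla_\theta\bar c_\theta$, which gives the criterion for equality. If $\tau_1\equiv0$, then $Y$ is independent of $W$, and $\Pi$ is deterministic. A sampled record is a function of the continuous one, so $\I_{\mathrm{hom}}\leq\I|_{\lambda}\leq\I|_{\lambda=0}$.

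For part 3, (\ref{prelim}) gives $\mathcal E^{\tilde\theta_n}=\mathcal E^\theta-\nabla_\theta\bar X^\theta(\tilde\theta_n-\theta)+o_P(\sqrt\nu)$ uniformly in $t$. The functional $\Lambda_\theta$ is norm continuous in $\theta$, and the variational equation gives $\Lambda_\theta(\nabla_\theta\bar X^\theta)=\Ih(\theta)$. Hence $\check\theta_n-\theta=\Ih(\theta)^{-1}\Lambda_\theta(\mathcal E^\theta)+o_P(\sqrt\nu)$, and (\ref{linear}) applies.
\qed

\section{Examples}\label{S:ex}
Consider first
\[
dX_t=\theta\sin(X_t)Y_t^2dt+\sqrt\epsilon\,dW_t,\qquad dY_t=-\frac1\delta Y_tdt+\frac{\varrho}{\sqrt\delta}dW_t+\frac{\sqrt{1-\varrho^2}}{\sqrt\delta}dB_t,
\]
with $x_0=1$ and $|\varrho|<1$. The cases $\varrho^2=0$ and $\varrho^2=1/2$ are simulated in \cite{GS17}. Let $\delta/\epsilon\to0$ and $\Delta/\delta\to0$. In the frozen system $Y_0=\varrho U+\sqrt{1-\varrho^2}U'$, where $U$ and $U'$ are $\mathcal N(0,1/2)$ variables determined by the pasts of $W$ and $B$ respectively. Thus $\Pi=\sin(x)(\varrho^2U^2+(1-\varrho^2)/2)$. In units of $\int_0^T\sin^2(\bar X^\theta_t)dt$, the informations are as follows.
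\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
& Averaged model & Slow data & $X$ and $Y$ observed \cite{GS17}\\
\hline\hline
General $\varrho$ & $1/4$ & $1/4+\varrho^4/2$ & $3/(4(1-\varrho^2))$\\
\hline
$\varrho^2=1/2$ & $1/4$ & $3/8$ & $3/2$\\
\hline
\end{tabular}
\end{center}
For $\varrho^2=1/2$, an estimator that is optimal for the averaged model has one and a half times the variance of the MLE, however small $\delta/\epsilon$ is.

Consider next
\[
dX_t=(\theta_1+\theta_2Y_t)dt+\sqrt\epsilon\,dW_t,\qquad dY_t=-\frac1\delta Y_tdt+\frac1{\sqrt\delta}dB_t,
\]
with $\theta_2$ positive and bounded away from zero. Let $\delta/\epsilon\to r\in(0,\infty)$ and $\lambda=0$, and put $G=\sqrt{1+r\theta_2^2}$. In the frozen system, the steady-state Kalman estimate $z$ of $\theta_1+\theta_2Y$ satisfies
\[
dz=-(z-\theta_1)ds+(G-1)r^{-1/2}d\iota,\qquad d\iota=\beta^{-1}d\xi-\sqrt r\,z\,ds,
\]
where $\iota$ is the innovation process. Differentiating with the data held fixed gives $\partial_{\theta_1}z=1/G$ and $d(\partial_{\theta_2}z)=-G\,\partial_{\theta_2}z\,ds+\sqrt r\,\theta_2G^{-1}d\iota$. Since $\I=\beta^{-2}E[\nabla_\theta z\,\nabla_\theta z^T]$, we obtain
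\[
I=\frac T{\beta^2}\,\mathrm{diag}\Big(\frac1{G^2},\frac{r\theta_2^2}{2G^3}\Big),\qquad\Ih=\frac T{\beta^2}\,\mathrm{diag}\Big(\frac1{G^2},0\Big).
\]
The parameter $\theta_2$ does not appear in the averaged equation. Nevertheless Condition \ref{C:id}(b) holds, and the MLE estimates $\theta_2$ efficiently at rate $\sqrt\epsilon$. In the submodel $\theta_1=\theta_2=\theta$,
\[
\frac I{\Ih}=1+\frac{r\theta^2}{2\sqrt{1+r\theta^2}} .
\]
As $r\to\infty$ we have $\Ih\to T/\theta^2$ and $I\to\infty$. The diagonal argument in the proof of Theorem \ref{T:lan} then yields a sequence in the corner $(\alpha,\lambda)=(1,0)$ along which $P^n_\theta$ and $P^n_{\theta+\sqrt\nu u}$ become singular. So that corner cannot be included in Theorem \ref{T:lan}.

\section{Possible Extensions}\label{S:ext}
Our bounds on the coefficients are uniform in $x$, which is more than is required in \cite{GS17}. For Theorem \ref{T:lan} it is enough that they hold locally in $x$, provided that (\ref{model}) does not explode and $\bar X^\theta$ exists on $[0,T]$. To see this, compose the coefficients with a smooth bounded map of $x$ that has bounded derivatives and is the identity on a large ball. By Lemma \ref{L:avg}, this changes the laws in Theorem \ref{T:lan} by $o(1)$ in total variation, which does not affect LAN.

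Three cases are not treated here. The first is the corner $(\alpha,\lambda)=(1,0)$, where the rate depends on the model. The second is $\lambda=0$ with $\sigma\sigma^T$ depending on $y$, where the quadratic variation of $X$ reveals a function of $Y$ without noise. The third is $\alpha=0$ with $\theta$ in $b$ or $f$, where the revealed values of $Y$ can carry information of a larger order than the data. We have also not addressed the numerical computation of the exact MLE.

\section{Appendix}\label{S:app}
Section \ref{SS:aux} collects ergodic estimates. Section \ref{SS:reg} studies a single block, and Section \ref{SS:frozen} studies long blocks of the frozen system. Sections \ref{SS:lan} and \ref{SS:mle} prove the remaining lemmata behind Theorems \ref{T:lan} and \ref{T:mle}.

\subsection{Auxiliary Bounds and Ergodic Estimates}\label{SS:aux}
By Condition \ref{C:coef} and It\^o's formula, the system (\ref{block}) satisfies
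\begin{equation}
\sup_{j\geq0}E\sup_{j\leq s\leq j+1}|Y_s|^p\leq C\wy^p\label{moments}
\end{equation}
uniformly in all other parameters. In particular, it does not explode. Let $P_s$ be the frozen semigroup of $Y$, let $\mu=\mu_{x,\theta}$, and write $|g|_q=\sup_y|g(y)|/\wy^q$. For $\ell$ in a compact subset of $(0,\infty)$ put
\[
K=P_\ell,\qquad R=\sum_{j\geq0}(K^j-\mu),\qquad\text{so that}\quad Rg-KRg=g-\bar g .
\]
Call a family of functions $F(t,x,y)$ \emph{regular} if, with common constants, $|F|\leq C\wy^q$ and
\[
|F(t,x,y)-F(t',x',y')|\leq C(|t-t'|+|x-x'|+|y-y'|)(\wy+\langle y'\rangle)^q .
\]

\begin{lemma}\label{L:erg}
The following hold uniformly in $(x,\theta)$.
\begin{enumerate}
\item For each $q\geq2$, $|P_sg-\bar g|_q\leq Ce^{-\kappa s}|g|_q$.
\item If a family $F$ is regular, then so are $\bar F$ and $RF$.
\item If $\varphi$ satisfies Condition \ref{C:coef}.1, then so do $\bar\varphi$ and the centered solution $\Phi$ of $\mathcal L_{x,\theta}\Phi=-(\varphi-\bar\varphi)$.
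\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} Condition \ref{C:coef}.4 makes $1+|y|^q$ a Lyapunov function. Uniform ellipticity and the local bounds on the coefficients give a minorization of $P_1$ on each ball, uniformly in $(x,\theta)$. Part 1 is then Harris' theorem in the form of \cite{HM11}.

By integration by parts on Wiener space for uniformly elliptic equations \cite[Chapter 2]{Nua06}, each derivative of $Kg(y)$ in $(x,\theta,y)$ has the form $E[g(Y_\ell)H]$, where the moments of $H$ are bounded by powers of $\wy$. Each such derivative is thus bounded by $C|g|_q\wy^{q'}$. Let primes refer to a second value of $(x,\theta)$. The identities $(1-K)R=R(1-K)=1-\mu$ give
\begin{equation}
\mu'-\mu=\mu'(K'-K)R,\qquad R'-R=R'(K'-K)R-\mu'(K'-K)R^2 .\label{resolvent}
\end{equation}
Hence $\mu$ and $R$ are Lipschitz in $(x,\theta)$ and, by iteration, smooth; each derivative costs a finite power of $\wy$. Regularity in $y$ follows from $Rg=g-\bar g+KRg$. This proves part 2. For part 3, take $\ell=1$ and note that $\Phi=R\int_0^1P_s\varphi\,ds$. The function $\int_0^1P_s\varphi\,ds$ satisfies Condition \ref{C:coef}.1, as one sees by differentiating the flow.
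\qed

\noindent\textit{Proof of Lemma \ref{L:avg}.} Use $(\alpha_n,\beta_n)$ in the definitions of $h$ and $\Psi$. The drift of $X$ is then $\bar c_\theta+(\eta/\delta)(h-\alpha_n\bar c_\theta)$. It\^o's formula for $\eta\Psi(X_t,Y_t)$ gives
\begin{align*}
X_t-x_0-\int_0^t\bar c_\theta(X_s)ds-\sqrt\nu M_t&=\eta\Psi(x_0,y_0)-\eta\Psi(X_t,Y_t)+\eta\int_0^t\nabla_x\Psi\,dX_s\\
&\quad+\eta\int_0^t\Big(\frac\epsilon2\nabla_x^2\Psi:\sigma\sigma^T+\sqrt{\epsilon/\delta}\,\nabla_x\nabla_y\Psi:\sigma\tau_1^T\Big)ds .
\end{align*}
The integrals are $O_*(\nu)$ uniformly in $t$, because $\eta^2/\delta=\nu$ and $\eta\sqrt{\epsilon/\delta}\leq\nu$. Summing (\ref{moments}) over $O(1/\delta)$ unit intervals, with $p$ large, gives $\sup_t|\Psi(X_t,Y_t)|=O_*(\delta^{-1/4})$. This proves the first estimate, and Gr\"onwall's inequality gives the second.

The same computation for $\delta\Phi(X_t,Y_t)$, with $\Phi$ as in Lemma \ref{L:erg}.3, shows that $\int_0^t(\varphi(X_s,Y_s)-\bar\varphi(X_s))ds\to0$ in $L^p$. Taking $\varphi=\Gamma_n\Gamma_n^T$ gives the last assertion.
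\qed

We next treat sums over blocks. For a variable attached to the $k$th block, $[\,\cdot\,]^\circ$ denotes the variable minus its conditional mean given $\F_{t_k}$. The operators $K$ and $R$ are taken with $\ell=\ell_n$.

\begin{lemma}\label{L:sums}
Fix $L$. Sums run over $k<N$ or over $k<N-1$.
\begin{enumerate}
\item For a regular family $F_n$, uniformly in the true parameter,
\[
\sum_k(F_n-\bar F_n)(t_k,X_k,Y_k)=\sum_k\big[RF_n(t_k,X_k,Y_{k+1})\big]^\circ+O_*(\eta/\delta).
\]
\item Suppose that $|F_n|\leq C\wy^q$ and that $F_n$ converges locally uniformly to a continuous $F$. If the true parameter is $\theta_n\to\theta$, then
\[
\delta\sum_kF_n(t_k,X_k,Y_k)\to\frac1\ell\int_0^T\bar F(t,\bar X^\theta_t)dt\quad\text{in }L^1.
\]
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} Let $(\xi^0,Y^0)$ solve the frozen system with the same noise and the same parameters as (\ref{block}), apart from $\eta$. The coefficients of the $Y$-equation are Lipschitz, and $h$ is Lipschitz with a constant that is polynomial in $y$. Applying Gr\"onwall's inequality to $Y$ and then integrating the $\xi$-equation, we get
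\begin{equation}
\sup_{s\leq\ell}|\xi_s|=O_*(\wy^q),\qquad\sup_{s\leq\ell}\big(|\xi_s-\xi^0_s|+|Y_s-Y^0_s|\big)=O_*(\eta\wy^q).\label{strong}
\end{equation}
In the same way, $(\xi^0,Y^0)$ is Lipschitz in $(x,y)$ in $L^p$, with a polynomial constant.

Put $\hat F=RF_n$, which is regular. By (\ref{strong}), $K\hat F(t_k,X_k,Y_k)=E[\hat F(t_k,X_k,Y_{k+1})|\F_{t_k}]+O_*(\eta)$. Hence the $k$th summand in part 1 equals
\[
\big[\hat F(t_k,X_k,Y_{k+1})\big]^\circ+\hat F(t_k,X_k,Y_k)-\hat F(t_k,X_k,Y_{k+1})+O_*(\eta).
\]
The increments of $t_k$ and $X_k$ are $O_*(\eta)$, so the middle terms telescope with an error $O_*(\eta)$ per block. There are $O(1/\delta)$ blocks and $\eta/\delta\geq1$, so part 1 follows.

For a fixed bounded Lipschitz $F$, part 2 follows from part 1 and Lemma \ref{L:avg}. The general case follows by uniform approximation on compact sets, since (\ref{moments}) and Lemma \ref{L:avg} control the complement.
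\qed

\subsection{Regularity of a Single Block}\label{SS:reg}
\noindent\textit{Proof of Lemma \ref{L:reg}.}

\textit{Step 1: reduction.} Suppose first that $O=(\xi_\ell,Y_\ell)$, or that $\lambda=0$. In Steps 2 and 3 we construct a centered weight $H$ with $E|H|^p\leq C\wy^q$ for each $p$ such that
\begin{equation}
\nabla_\theta P(O\in\cdot)=\alpha E[H;O\in\cdot],\label{ibp}
\end{equation}
and such that the measures $P(O\in\cdot)$ and $E[H;O\in\cdot]$ have densities and are continuous in $\pi$ in total variation. Then $S=E[H|O]$ satisfies part 1.

If $0<\lambda<\infty$, the law of $O$ is a marginal of a composition of $L$ such kernels. By the product rule, (\ref{ibp}) holds with $H$ equal to the sum of the one-step scores. Continuity in total variation is preserved, by dominated convergence and (\ref{moments}). For the same reason, whenever a block is subdivided, its score is the conditional expectation of the sum of the scores of the pieces.

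To deduce part 2, let $\pi_j\to\pi$, and let $O_j$ be the corresponding observations. Then $O_j\to O$ in probability. The densities and their products with the scores converge in $L^1$. So $S_{\pi_j}\to S_\pi$ in measure under the law of $O$, and therefore $S_{\pi_j}(O_j)-S_\pi(O_j)\to0$ in probability. Approximating $S_\pi$ in measure by a continuous function, and using convergence in total variation again, we get $S_\pi(O_j)\to S_\pi(O)$ in probability. The moment bounds give convergence in $L^p$. Finally, $S_{\pi_j}\sqrt{\pp_{\pi_j}}\to S_\pi\sqrt{\pp_\pi}$ locally in measure on $\{\pp_\pi>0\}$, and the $L^2$ norms converge. This implies convergence in $L^2$.

\textit{Step 2: the limiting $\beta$ is positive.} The diffusion coefficient $\Sigma$ of (\ref{block}) then has a bounded inverse. Put $a=\Sigma^{-1}(h,f_\theta)$. As a reference, take (\ref{block}) with both drifts deleted. Neither system explodes, so their laws are equivalent, with density $U=\exp(\int a\cdot d(W,B)-\frac12\int|a|^2ds)$. Differentiating $U$ in $\theta$ gives (\ref{ibp}), where under the true law
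\begin{equation}
H=\int_0^\ell\Big(\Sigma^{-1}\big(\nabla_\theta c_\theta+\tfrac\beta\alpha\nabla_\theta b_\theta,\ \tfrac1\alpha\nabla_\theta f_\theta\big)\Big)^Td(W,B).\label{weight}
\end{equation}
The terms containing $1/\alpha$ are absent when the limiting $\alpha$ is zero. The moment bound follows from (\ref{moments}).

Rescale time to $[0,1]$ and work under the reference law. The variables $U$ and $UH$ are continuous in $\pi$ in probability. Since $EU=1$ and $EUH^2$ is locally bounded, they are continuous in $L^1$. It therefore suffices to prove that
\begin{equation}
\pi_j\to\pi\ \text{ and }\ G_j\to G\text{ in }L^1\quad\Longrightarrow\quad E[G_j;O_j\in\cdot]\to E[G;O\in\cdot]\text{ in total variation}.\label{tv}
\end{equation}
We use the Euler-step argument of \cite{FP10,DR14}. If $\lambda>0$, put $\Xi=(\xi,Y)$ and $W^\circ=0$. If $\lambda=0$, put $\Xi=Y$ and $W^\circ=W$. In both cases $O=(W^\circ,\Xi_1)$. By approximation in $L^1$, we may assume that $G_j=G$ is bounded and depends only on the noise up to some time less than one.

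Let $\varphi$ be a continuous function of $O$ with $|\varphi|\leq1$. Let $\varphi_r$ be its convolution, in the second variable, with the centered Gaussian density of covariance $r\,\mathrm{Id}$. For small $r$, let $\Xi'$ be the one-step Euler approximation of $\Xi_1$ started at time $1-r^{3/4}$. Then $E|\Xi_1-\Xi'|\leq Cr^{3/4}$, while $\varphi_{2r}-\varphi_r$ has Lipschitz constant $Cr^{-1/2}$ in the second variable. Given $W^\circ$ and the past at time $1-r^{3/4}$, the vector $\Xi'$ is Gaussian with covariance at least $\kappa r^{3/4}\mathrm{Id}$. By the heat equation, the conditional mean of $(\varphi_{2r}-\varphi_r)(W^\circ,\Xi')$ is then at most $Cr/r^{3/4}$ in absolute value. Thus $|E[G(\varphi_{2r}-\varphi_r)(O)]|\leq Cr^{1/4}$. Summing over dyadic scales gives
\[
|E[G(\varphi-\varphi_r)(O)]|\leq Cr^{1/4},
\]
and the same bound holds for each $O_j$. For fixed $r$, $E[G(\varphi_r(O_j)-\varphi_r(O))]\to0$ uniformly in $\varphi$, by the Lipschitz bound. This proves (\ref{tv}). It also shows that the law of $O$ is absolutely continuous with respect to the product of the law of $W^\circ$ and Lebesgue measure.

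\textit{Step 3: the limiting $\beta$ is zero.} Now $\lambda>0$, and all derivatives of the coefficients of (\ref{block}) in $(\xi,y)$ are bounded. Let $\mathsf V_i=(0,\tau_2e_i)$ be the vector fields driven by $B$, and let $\mathsf V_0$ be the Stratonovich drift. For $1\leq j\leq J$, the $\xi$-component of $[\mathsf V_{i_1},[\dots,[\mathsf V_{i_j},\mathsf V_0]]]$ is $\alpha\mathsf V_{i_1}\cdots\mathsf V_{i_j}c_\theta+O(\beta)$, and its $y$-component is $O(\wy)$. The operators $\partial_y^a$ with $1\leq|a|\leq J$ are linear combinations of the products $\mathsf V_{i_1}\cdots\mathsf V_{i_j}$ with bounded coefficients. By Condition \ref{C:regime}.3, for small $\beta$, the Gram matrix of the $\mathsf V_i$ and these brackets is at least $\kappa\wy^{-2}\mathrm{Id}$.

We use the estimate of Kusuoka and Stroock \cite[Theorem 2.17 and Corollary 3.25]{KS85}. For coefficients with bounded derivatives of all positive orders, it bounds each moment of the inverse Malliavin matrix at a fixed time by a polynomial in the starting point and in the inverse of the least eigenvalue of this Gram matrix there. The constants depend only on the bounds on the coefficients. So the Malliavin matrix $\gamma$ of $O=(\xi_\ell,Y_\ell)$ satisfies $E|\gamma^{-1}|^p\leq C\wy^q$. The derivatives of $O$ in $\pi$ have Malliavin--Sobolev norms bounded by powers of $\wy$.

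Integration by parts \cite[Chapter 2]{Nua06} now gives a density, and gives (\ref{ibp}) with $\alpha H$ equal to the Skorokhod integral of $(DO)^T\gamma^{-1}\nabla_\theta O$. Integrating by parts in the same way for the other components of $\pi$, and for second derivatives, shows that both sides of (\ref{ibp}), and $P(O\in\cdot)$ itself, are locally Lipschitz in $\pi$ in total variation.

\textit{Step 4: equivalence.} If $\beta>0$, it suffices to treat the reference law, and we use coupling by change of measure as in \cite{Wang11}. With $\eta=0$ we have $d\Xi=a_1(\Xi)dW^\circ+a_2(\Xi)dB^\circ$. Here $B^\circ$ collects the remaining Brownian components, $a_1$ and $a_2$ are Lipschitz, and $a_2$ has a bounded inverse. Let $\tilde\Xi$ solve the same equation from a second starting point, with the additional drift $(\Xi_s-\tilde\Xi_s)/(1-s)$. It\^o's formula gives $E|\Xi_s-\tilde\Xi_s|^2\leq C(1-s)^2$. So the added drift is square integrable on $[0,1]$, and $\tilde\Xi_1=\Xi_1$.

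Absorb this drift into $B^\circ$. The law of $W^\circ$ together with the shifted $B^\circ$ is absolutely continuous with respect to Wiener measure \cite[Theorem 7.4]{LS01}. Hence the law of $O$ from the first starting point is absolutely continuous with respect to its law from the second. By symmetry the two are equivalent.

If $\beta=0$, fix a Borel set $A$ and let $u(s,z,y)=P^y((z+\xi_s,Y_s)\in A)$. For $s>0$ this is a nonnegative solution of the backward equation, smooth by H\"ormander's theorem. By Bony's maximum principle \cite[Section 3]{Bony69}, its zeros propagate along the integral curves of the diffusion vector fields. These fields span all $y$-directions. So $u(\ell,0,\cdot)$ vanishes either everywhere or nowhere, which is part 3.

\textit{Step 5: translations.} Add a constant $v$ to the drift of $\xi$ in the frozen system. This shifts $\xi_j$ by $jv$ and leaves $Y$ unchanged. Steps 2 and 3 give centered one-step weights for the parameter $v$, with the same moment bounds. Their sum over $j$ steps is a martingale, with $L^2$ norm at most $C\wy^q\sqrt j$. Taking $v=z/j$ gives part 4.
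\qed

\subsection{Long Blocks of the Frozen System}\label{SS:frozen}
\noindent\textit{Proof of Lemma \ref{L:frozen}.} Divide the block into $L$ equal steps. In this proof we index $Y$ by the step number. Write $S_{i,j}$ for the score of the block consisting of steps $i+1,\dots,j$, so that $S=S_{0,L}$. The one-step scores $S_{j-1,j}$ are stationary martingale differences, and $S$ is a conditional expectation of their sum. Burkholder's inequality gives $\EE_x|S|^4\leq C\ell^2$.

Let $\alpha>0$. The variable $m$ in (\ref{mdef}) is a function of $(\theta,y,O)$, and it has mean zero for every $\theta$ and $y$. Differentiating this identity in $\theta$ gives
\[
\alpha E^y[mS^T]=\alpha\ell\nabla_\theta\bar c_\theta-E^y\big[\nabla_\theta\Psi(x,Y_L)-\nabla_\theta\Psi(x,y)\big].
\]
The last term has mean zero under $\mu$, so $\EE_x[Sm^T]=\ell(\nabla_\theta\bar c_\theta)^T$. The case $\alpha=0$ follows by continuity.

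\textit{The case $\lambda<\infty$.} Write $J(L)=J_\ell$. The score $S_{0,L+L'}$ is a conditional expectation of $S_{0,L}+S_{L,L+L'}$, and these two terms are orthogonal. Hence $J(L+L')\leq J(L)+J(L')$. Fekete's lemma, applied to each quadratic form, shows that $J(L)/L$ converges.

Let $L\geq3$. Since $S_{0,L}$ is the conditional expectation of $S_{0,1}+S_{1,L-1}+S_{L-1,L}$ given $(Y_0,\omega,Y_L)$,
\[
\EE_x|S_{0,1}+S_{1,L-1}+S_{L-1,L}-S_{0,L}|^2=\mathrm{tr}\big(2J(1)+J(L-2)-J(L)\big)=o(L).
\]
Thus $F=S_{0,L}/\sqrt L$ and $G=S_{1,L-1}/\sqrt L$ satisfy $F-G\to0$ in $L^2$. Now $F$ is a function of $(\omega,Y_0,Y_L)$, whereas $G$ is a function of $(\omega,Y_1,Y_{L-1})$. We show that this forces both to be close to a function of $\omega$.

Let $\omega_j$ be the record of the increments of $\xi$ in step $j$. Let $P^y$ be the law of $(\omega_1,Y_1)$ given $Y_0=y$, and let $P^\mu=\int P^y\mu(dy)$. By Lemma \ref{L:reg}.3, $\rho(y,\omega_1,y')=dP^y/dP^\mu$ is positive and finite. Let $\mathsf n(\omega_1,dy')$ be the conditional law of $Y_1$ given $\omega_1$ under $P^\mu$. By the Markov property, given $(\omega,Y_1,\dots,Y_{L-1})$, the variables $Y_0$ and $Y_L$ are independent. Their conditional laws are proportional to
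\[
\rho(y,\omega_1,Y_1)\mu(dy)\qquad\text{and}\qquad\rho(Y_{L-1},\omega_L,y')\,\mathsf n(\omega_L,dy').
\]
Define a new law $\tilde P$ by keeping $(\omega,Y_1,\dots,Y_{L-1})$ and drawing $Y_0$ and $Y_L$ independently from $\mu$ and $\mathsf n(\omega_L,\cdot)$. Its density with respect to the original law is
\[
\frac1{\rho(Y_0,\omega_1,Y_1)}\cdot\frac{\int\rho(Y_{L-1},\omega_L,y')\,\mathsf n(\omega_L,dy')}{\rho(Y_{L-1},\omega_L,Y_L)} .
\]
Each factor is finite, and its law under $\tilde P$ does not depend on $L$. So the density is tight under $\tilde P$, and $F-G\to0$ in $\tilde P$-probability as well.

Under $\tilde P$, the variables $F$ and $G$ are conditionally independent given $\omega$. Let $G'$ be a further conditionally independent copy of $G$. Then $|G-G'|\leq|G-F|+|F-G'|\to0$ in $\tilde P$-probability. The pair $(\omega,G)$ has the same law under both measures, and $G$ is bounded in $L^4$. Therefore
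\[
2\,\EE_x\big|G-\EE_x[G|\omega]\big|^2=\tilde E|G-G'|^2\to0 .
\]
It follows that $F-\EE_x[F|\omega]\to0$ in $L^2$. Consequently the limit in Definition \ref{D:info} exists and equals $\lim J_\ell/\ell$.

\textit{The case $\lambda=\infty$.} Here $\ell=L$. Let $m_j$ be the contribution of step $j$ to $m$, and put $d_j=S_{j-1,j}-wm_j$. The pairs $(d_j,m_j)$ are stationary ergodic martingale differences, and $\EE_x[d_jm_j^T]=(\nabla_\theta\bar c_\theta)^T-wQ=0$. With $\mathcal Y=(\xi_L-\alpha L\bar c_\theta)/\sqrt L$, we have $S-wm=\EE_x[\sum_jd_j|Y_0,\mathcal Y,Y_L]$. In view of the $L^4$ bound, it suffices to show that
\begin{equation}
\sup_{|\varphi|\leq1}\Big|\EE_x\Big[L^{-1/2}\sum_{j\leq L}d_j\;\varphi(Y_0,\mathcal Y,Y_L)\Big]\Big|\to0,\label{condclt}
\end{equation}
where the supremum is over measurable functions.

Fix $\gamma\in(0,1)$ and $r>0$. Put $i=\lfloor\sqrt L\rfloor$ and $i'=\lfloor(1-\gamma)L\rfloor$. We make four replacements in (\ref{condclt}).
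\begin{enumerate}
\item Replace $L^{-1/2}\sum_{j\leq L}d_j$ by $\mathcal D=L^{-1/2}\sum_{i<j\leq i'}d_j$. The error is at most $C\sqrt\gamma+o(1)$.
\item Replace $\varphi$ by its Gaussian convolution $\varphi_r$ in the middle variable. Conditioning on the first $i'$ steps and applying Lemma \ref{L:reg}.4 to the rest, we see that the error is at most $C\sqrt{r/\gamma}\,\EE_x[|\mathcal D|\langle Y_{i'}\rangle^q]\leq C\sqrt{r/\gamma}$.
\item Replace $\mathcal Y$ by $\mathcal Y'=L^{-1/2}\sum_{i<j\leq L-i}m_j$. The error is $o(1)$, by (\ref{mdef}) and because $\varphi_r$ is Lipschitz in that variable with constant $Cr^{-1/2}$.
\item Replace the joint law of $Y_0$, $(\mathcal D,\mathcal Y')$ and $Y_L$ by the product of these three marginals. By Lemma \ref{L:erg}.1 the change is $o(1)$ in total variation. Since $\mathcal D$ is bounded in $L^2$, the error is $o(1)$.
\end{enumerate}
We are left with $\EE_x[\mathcal D\,\tilde\varphi(\mathcal Y')]$, where $\tilde\varphi$ ranges over a uniformly bounded and uniformly Lipschitz family. By the martingale central limit theorem, $(\mathcal D,\mathcal Y')$ converges in law to a centered Gaussian pair with independent components. So this expectation tends to zero uniformly in $\tilde\varphi$. Letting $L\to\infty$, then $r\to0$, then $\gamma\to0$ proves (\ref{condclt}). Finally, $J_\ell/\ell\to wQw^T=\I_{\mathrm{hom}}$.
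\qed

\subsection{Lemmata Establishing Local Asymptotic Normality}\label{SS:lan}
We use a standard chain rule. Suppose that $t\mapsto\pp_t$ is $C^1$ into $L^1$, with $\dot\pp_t=s_t\pp_t$ and $\int|s_t|^p\pp_t$ bounded. Then
\begin{equation}
\pp_1^{1/p}-\pp_0^{1/p}=\frac1p\int_0^1s_t\,\pp_t^{1/p}dt\qquad\text{almost everywhere}.\label{chain}
\end{equation}
To see this, take versions that are absolutely continuous in $t$, differentiate $(\pp_t+a)^{1/p}$, and let $a\downarrow0$.

\noindent\textit{Proof of Lemma \ref{L:enlarged}.} We follow the usual argument from differentiability in quadratic mean (compare \cite{Swe85}). We may assume that $u_n\to u$. By the Markov property, $Z_n^L(u_n)=\prod_k(1+\zeta_k)^2$, where $(1+\zeta_k)^2$ is the conditional likelihood ratio of $O_k$. Since $\alpha_n\sqrt\nu=\sqrt\delta$, formula (\ref{chain}) with $p=2$ and Lemma \ref{L:reg} give
\[
E\Big[\big(\zeta_k-\tfrac12\sqrt\delta\,u_n\cdot S_k\big)^2\,\Big|\,\F_{t_k}\Big]\leq\delta F_n(X_k,Y_k),
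\]
where $F_n\leq C\wy^q$ and $F_n\to0$ locally uniformly. Lemmata \ref{L:reg} and \ref{L:sums}.2 now yield
\[
\sum_kE\big(\zeta_k-\tfrac12\sqrt\delta\,u_n\cdot S_k\big)^2\to0,\qquad\delta\sum_kE[S_kS_k^T|\F_{t_k}]\to I^L,\qquad\delta^2\sum_kE|S_k|^4\to0 .
\]
Hence $A_n^L\Rightarrow\mathcal N(0,I^L)$ by the martingale central limit theorem. Also, in probability, $\max_k|\zeta_k|\to0$, and both $\sum\zeta_k^2$ and $\sum E[\zeta_k^2|\F_{t_k}]$ tend to $u^TI^Lu/4$. The conditional likelihood ratios have mean one, so $2E[\zeta_k|\F_{t_k}]=-E[\zeta_k^2|\F_{t_k}]$. Therefore
\[
\log Z_n^L(u_n)=2\sum_k[\zeta_k]^\circ-\sum_kE[\zeta_k^2|\F_{t_k}]-\sum_k\zeta_k^2+o_P(1)=u_n\cdot A_n^L-\tfrac12u^TI^Lu+o_P(1).
\]
\qed

\noindent\textit{Proof of Lemma \ref{L:approx}.}

\textit{The case $\lambda=\infty$.} Take $V_n^L=\nu^{-1/2}\Lambda_\theta(\mathcal E^{\theta_n})$. Put $m_k=(M_{t_{k+1}}-M_{t_k})/\sqrt\delta$ and $w_t=w(\bar X^\theta_t,\theta)$. By (\ref{linear}),
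\[
A_n^L-V_n^L=\sqrt\delta\sum_k(S_k-w_{t_k}m_k)+o_P(1).
\]
The summands are martingale differences. As a functional of the block system, $m_k$ is continuous in the parameters in $L^2$, and at $\eta=0$ it equals $m$. By Lemmata \ref{L:reg} and \ref{L:sums}.2, the second moment of the first term on the right converges to $\ell^{-1}\int_0^T\EE_{\bar X^\theta_t}|S-w_tm|^2dt$. This tends to zero as $L\to\infty$, by Lemma \ref{L:frozen} and dominated convergence.

\textit{The case $\lambda<\infty$.} We identify a slow record with an element of $C[0,1]$, by interpolating the observed values of $\xi$ linearly and rescaling time. Let $\omega_k$ be the record of block $k$ formed from the actual data. For $k<N-1$, the pair $(X_k,\omega_k)$ is $\G_n$-measurable. If $\lambda=0$, the mesh of the interpolation tends to zero. So in all cases these records converge in probability to $\omega$ when the parameters of the block converge.

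Let $\psi(t,\omega)$ be bounded and Lipschitz on $[0,T]\times C[0,1]$. Let $g_n^\theta(t,x,y)$ be the mean of $\psi(t,\omega)$ in the frozen system started at $y$, with parameters $\theta,\alpha_n,\beta_n,\ell_n$ and sampling step $\lambda_n$. This is a regular family, by the remark following (\ref{strong}). Define the statistic
\[
T_n(\theta)=\sum_{k<N-1}\big(\psi(t_k,\omega_k)-\bar g^\theta_n(t_k,X_k)\big).
\]
Under $P^n_\theta$, (\ref{strong}) gives $E[\psi(t_k,\omega_k)|\F_{t_k}]=g^\theta_n(t_k,X_k,Y_k)+O_*(\eta)$. By Lemma \ref{L:sums}.1, uniformly in $\theta$,
\begin{equation}
T_n(\theta)=\sum_{k<N-1}\big[\psi(t_k,\omega_k)+Rg^\theta_n(t_k,X_k,Y_{k+1})\big]^\circ+O_*(\eta/\delta).\label{Tn}
\end{equation}
As $n\to\infty$, $g_n^{\theta_n}$ converges locally uniformly to the corresponding function $g$ of the limiting frozen system. Also $Rg_n^{\theta_n}\to Rg$ locally uniformly, because each term of the series converges and Lemma \ref{L:erg}.1 controls its tail.

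We now choose $\psi$, depending on $L$ and $\theta$ but not on $n$. For a variable $F$ of the frozen block, possibly depending on $t$, write
\[
\|F\|^2=\frac1\ell\int_0^T\EE_{\bar X^\theta_t}|F|^2dt .
\]
By Lemma \ref{L:frozen} and dominated convergence, the $\|\cdot\|$-distance from $S$ to the functions of $(t,\omega)$ tends to zero as $L\to\infty$. Bounded Lipschitz functions are dense among these. Projecting $\psi$ onto the ball of radius $\ell$ adds at most $\|S\,1_{|S|>\ell}\|\leq C\ell^{-1/2}$ to the error, by the fourth moment bound. So we may choose $\psi$ with $|\psi|\leq\ell$ and $\|S-\psi\|\to0$.

Since $\EE_x[S|Y_0]=0$, we have $g(t,x,Y_0)=\EE_x[\psi-S|Y_0]$. By Lemma \ref{L:erg}.1, $|Rg-(g-\bar g)|\leq C\ell e^{-\kappa\ell}\wy^2$. Stationarity then gives $\|Rg(Y_\ell)\|\leq\|S-\psi\|+C\ell e^{-\kappa\ell}$, and hence
\begin{equation}
\chi(L):=\big\|S-\psi-Rg(Y_\ell)\big\|\to0\qquad\text{as }L\to\infty.\label{chi}
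\end{equation}

Take $V_n^L=\sqrt\delta\,T_n(\theta_n)$. Since $\eta/\sqrt\delta=\sqrt\nu$, (\ref{Tn}) gives
\[
A_n^L-V_n^L=\sqrt\delta\sum_{k<N-1}\big[S_k-\psi(t_k,\omega_k)-Rg_n^{\theta_n}(t_k,X_k,Y_{k+1})\big]^\circ+O_*(\sqrt\nu).
\]
The summands are orthogonal, and centering does not increase second moments. By Lemmata \ref{L:reg} and \ref{L:sums}.2, $\limsup_nE|A_n^L-V_n^L|^2\leq\chi(L)^2$.
\qed

\subsection{Lemmata Establishing Efficiency of the MLE}\label{SS:mle}
\noindent\textit{Proof of Lemma \ref{L:holder}.} Take $L=1$. By Lemma \ref{L:reg} and the product rule, the density of the enlarged experiment is $C^1$ in $\theta$ into $L^1$, with logarithmic derivative $\alpha_n\sum_kS_k$. By Burkholder's inequality and (\ref{moments}), the $L^p$ norm of this derivative is at most $C\alpha_n\sqrt N\leq C/\sqrt\nu$, uniformly in $\theta$. The logarithmic derivative of $\pp^n_\theta$ is its conditional expectation given $\G_n$, and so obeys the same bound. Apply (\ref{chain}) along the segment from $\theta$ to $\theta'$, and use Minkowski's inequality.
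\qed

\noindent\textit{Proof of Lemma \ref{L:tail}.} For every event $A\in\G_n$, the Cauchy--Schwarz inequality gives
\begin{equation}
\int\sqrt{\pp^n_\theta\pp^n_{\theta'}}\leq P^n_\theta(A^c)^{1/2}+P^n_{\theta'}(A)^{1/2}.\label{test}
\end{equation}
Under Condition \ref{C:id}(a), take $A=\{|\tilde\theta_n-\theta|\leq|\theta-\theta'|/2\}$ and use (\ref{prelim}) with Markov's inequality.

Assume Condition \ref{C:id}(b). By compactness, it suffices to prove the bound for $(\theta,\theta')$ in a neighborhood of each point $(\vartheta,\vartheta')\in\tilde\Theta\times\bar\Theta$. For given $L$ and $\psi$, put
\[
D_n(\theta,\theta')=\frac1{\ell_n}\int_0^T\big(\bar g_n^{\theta'}-\bar g_n^\theta\big)(t,\bar X^{\theta'}_t)dt .
\]
By (\ref{Tn}) and Burkholder's inequality, $\delta T_n(\theta)=O_*(\sqrt\nu)$ under $P^n_\theta$. Under $P^n_{\theta'}$, the same bound for $T_n(\theta')$ and Lemma \ref{L:avg} give $\delta T_n(\theta)=D_n+O_*(\sqrt\nu)$. Take $A=\{\delta|T_n(\theta)|\leq|D_n|/2\}$ in (\ref{test}). It remains to choose $L$ and $\psi$ so that $|D_n|\geq\kappa|\theta-\theta'|$ near $(\vartheta,\vartheta')$ for large $n$.

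If $\vartheta\neq\vartheta'$, Condition \ref{C:id}(b) provides $t$, $L$, and a bounded Lipschitz function of $\omega$ whose two stationary means differ at $x=\bar X^{\vartheta'}_t$. Multiply it by a Lipschitz bump function concentrated near $t$. Then $D_n$ converges locally uniformly to a continuous function that does not vanish at $(\vartheta,\vartheta')$, which suffices.

If $\vartheta=\vartheta'$, choose $\psi$ as in (\ref{chi}) for the parameter $\vartheta$. By Lemma \ref{L:reg}.1 and the first identity in (\ref{resolvent}),
\[
\nabla_\theta\bar g_n^\theta(t,x)=\alpha_nE\big[\big(\psi(t,\omega)+Rg_n^\theta(t,x,Y_{\ell_n})\big)S^T\big],
\]
where the expectation refers to the stationary frozen system with the parameters of stage $n$. By Lemma \ref{L:reg}.2 this converges locally uniformly to a continuous limit. Consequently $D_n=(\alpha\mathcal M+o(1))(\theta'-\theta)$ as $n\to\infty$ and $\theta,\theta'\to\vartheta$, where
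\[
\mathcal M=\frac1\ell\int_0^T\EE_{\bar X^\vartheta_t}\big[(\psi+Rg(Y_\ell))S^T\big]dt .
\]
By the Cauchy--Schwarz inequality, $|\mathcal M-I^L|\leq C\chi(L)$. Since $I^L\to I(\vartheta)$, the matrix $\mathcal M$ is invertible for large $L$. As $\alpha>0$, the required lower bound follows.
\qed

\end{document}
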